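# Exact thermodynamics of the three-state Ising neural network with synchronous updating and variable dilution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equilibrium problem of the three-state Ising network with synchronous updating is solved without assuming replica symmetry or the absence of cycles. A variational formula for the free energy is proved for every temperature, loading, gain and self-coupling, and every connectivity $c>0$. Two consequences are derived for macrostates that are invariant under time reversal. For non-negative self-coupling, the synchronous free energy at temperature $T$ lies between the sequential ones at $T$ and $T/2$, taken at a shifted gain. The two landscapes therefore coincide at zero temperature. When the self-coupling is at least $c$, neglecting cycles is exact and the network reduces to a sequential one with five-state neurons.

## 1. Introduction

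The neurons of an attractor network can be updated one at a time or all at once, and the two rules have different stationary measures [2]. At low loading their thermodynamics agree [3]. At extensive loading the replica-symmetric phase diagrams of the binary network differ [4], whereas for Gaussian couplings the free energies were argued to be equal [5]. For three-state neurons with dilution and self-coupling, the comparison was made by Bollé, Erichsen and Verbeiren [1]. Their calculation rests on two hypotheses: replica symmetry, and an ansatz that discards cycles of period two.

Several related models have recently been solved exactly. Chen, Ho and Issa treat non-convex Gaussian vector spin glasses [6]. The sequential binary Hopfield model is solved in [7,8] by transforming it into a bipartite spin glass. Formulas for the Ising perceptron and for orthogonally invariant Ising spin glasses are given in [9]; see also [10]. To our knowledge, none of these results covers the synchronous network. There each pattern acts on two fields through a difference of two squares, and the negative square has no real Hubbard–Stratonovich representation.

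Here both hypotheses of [1] are removed. Theorem 1 gives the exact free energy, including cycles and replica symmetry breaking. Theorem 2 compares the two updating rules, and Theorem 3 gives conditions under which cycles may be neglected.

The two bounds behind Theorem 1 extend the scalar perceptron argument of [9] to matrix overlaps and prescribed spin statistics. That argument combines Mourrat's contact-point method [11] with the cavity method [12]. The concavity property that we use is due to [6]. Theorem 3 uses a variant of the Gaussian domination of Fröhlich, Simon and Spencer [13].

Section 2 defines the model and Section 3 derives the free energy. Section 4 contains the comparison with sequential updating, and Section 5 treats cycles. Section 6 concludes. Two technical steps are proved in the appendices.

## 2. The network and its macrostates

There are $N$ neurons with values in $\{-1,0,1\}$ and $M=\lfloor\alpha cN\rfloor$ patterns, where $\alpha>0$ and $0<c\le1$ are fixed. The entries $\xi_i^\nu$ are independent, equal to $\pm1$ with probability $a/2$ each and to $0$ otherwise. The couplings are

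$$J_{ij}=\frac{c_{ij}}{caN}\sum_{\nu=1}^M\xi_i^\nu\xi_j^\nu\quad(i\ne j),\qquad J_{ii}=\alpha J_0,$$

with independent Bernoulli variables $c_{ij}=c_{ji}$ of mean $c$. At gain $b$ and temperature $T=1/\beta$, two consecutive states $\sigma,\tau$ of the synchronous network have stationary weight $\exp\beta(\sigma\cdot J\tau-b|\sigma|^2-b|\tau|^2)$ [1].

To treat both rules together, let $x_i$ range over a finite subset of $\mathbb R^d$, let $A$ be a symmetric $d\times d$ matrix, and consider the weight

$$\exp\Big[\frac12\sum_{i\ne j}J_{ij}\,x_i\cdot Ax_j+\sum_iw(x_i)\Big].\tag{1}$$

Sequential updating is the case $d=1$, $A=\beta$, $w=-\beta b\sigma^2$. Synchronous updating is the case

$$x=(\sigma,\tau),\qquad A=\beta\mathsf E,\quad \mathsf E=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad w=\beta\alpha J_0\sigma\tau-\beta b(\sigma^2+\tau^2).$$

A *macrostate* is a law $\mu$ of $(\xi,x)$ whose first marginal is the pattern law. It determines the retrieval overlap $m=\mu(\xi x)/a$ and the matrix $Q=\mu(xx^{\mathsf T})$.

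As in [1], one pattern is condensed. We let $Z_N(\mu,\delta)$ be the sum of (1) over the configurations for which the empirical law of $(\xi_i^1,x_i)$ is within $\delta$ of $\mu$ and $|\sum_i\xi_i^\nu x_i|\le\delta aN$ for all $\nu\ge2$.

Matrices are ordered by positive semidefiniteness, and $C$ denotes constants independent of $N$.

## 3. Exact mean-field theory

### 3.1. The free energy

A *path* is a bounded non-decreasing map from $[0,1)$ to the positive semidefinite $d\times d$ matrices. The paths $p\le Q$ form a compact subset of $L^1$. We write $(h,p)=\int_0^1\operatorname{tr}h(s)p(s)\,ds$.

Let $h$ be a step path, equal to $h_k$ on $[s_k,s_{k+1})$, with $0=s_0<\dots<s_n=1$ and $h_{-1}=0$. Take independent centred Gaussian vectors $z_k$ with covariances $h_k-h_{k-1}$. For a function $\Psi(z)$ define

$$X_{n-1}=\Psi(z_0+\dots+z_{n-1}),\qquad X_{k-1}=\frac1{s_k}\log \mathbb E_{z_k}e^{s_kX_k},\qquad \mathcal R_h[\Psi]=\mathbb EX_0.\tag{2}$$

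The neurons contribute through

$$\phi_\mu(h)=\inf_\lambda\Big\{\sum_\xi\mu(\xi)\,\mathcal R_h\Big[\log\sum_xe^{z\cdot x+\lambda(\xi,x)}\Big]-\mu(\lambda)\Big\}-\frac12\operatorname{tr}h_{n-1}Q,$$

$$S_\mu(p)=\sup_h\Big\{\phi_\mu(h)+\frac12(h,p)\Big\}.$$

For a step path $p\le Q$, put $p_n=Q$, $\chi_k=\sum_{j=k}^ns_j(p_j-p_{j-1})$ and $\chi_{n+1}=0$. The non-condensed patterns contribute through

$$G_A(p)=\frac12\operatorname{tr}\big[A(I-\chi_1A)^{-1}p_0\big]+\sum_{k=1}^n\frac1{2s_k}\log\frac{\det(I-A\chi_{k+1})}{\det(I-A\chi_k)}.\tag{3}$$

We set $G_A(p)=+\infty$ if $A\chi_1$ has an eigenvalue $\ge1$. For a general path, $G_A(p)$ is the limit along step approximations from above, which exists by Appendix A. Finally, with $\Delta=\alpha(1-c)$,

$$\Xi(R)=\frac\Delta2\operatorname{tr}(A'RA'R^{\mathsf T}),\qquad \Gamma(p)=\alpha c\Big[G_A(p)-\frac12\operatorname{tr}AQ\Big]+\frac12\int_0^1[\Xi(Q)-\Xi(p)]\,ds.\tag{4}$$

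In the network $A'=A$. A different choice will be useful in Section 5.

**Theorem 1.** *For every macrostate $\mu$ and all values of the parameters, let*

$$F(\mu)=\frac a2\,m\cdot Am+\mu(w)+\min_{p\le Q}\{S_\mu(p)+\Gamma(p)\}.\tag{5}$$

*Then $F$ is continuous. For every $\varepsilon>0$ and all sufficiently small $\delta>0$,*

$$\mathbb P\big(|N^{-1}\log Z_N(\mu,\delta)-F(\mu)|>\varepsilon\big)\to0 .$$

The free energy with one condensed pattern is thus $-T\max_\mu F(\mu)$.

The approximation of [1] restricts $p$ and $h$ to constant matrices with four equal entries. In the notation of that paper, (3) then becomes

$$\frac{\beta q_1}{1-\chi_r-\chi}-\frac12\log\big[(1-\chi_r)^2-\chi^2\big],$$

which is the Hebbian term found there.

### 3.2. An auxiliary model

Appendix A reduces Theorem 1 to a model with Gaussian patterns and a bounded potential. Fix the labels $\xi_i^1$, and let $\Omega_N$ be the set of configurations with empirical law exactly $\mu_N$, where $\mu_N\to\mu$. Let $U$ be smooth and bounded with bounded derivatives. Put $y_\nu(x)=N^{-1/2}\sum_i\zeta_i^\nu x_i$, with standard Gaussian $\zeta_i^\nu$.

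Let $\gamma$ label the leaves of a Ruelle cascade with parameters $1/n,\dots,(n-1)/n$ [15]. Two replicas have a branching level $\ell_{12}\in\{0,1/n,\dots,1-1/n\}$ and an overlap $R_{12}=N^{-1}\sum_ix_i^1x_i^{2\mathsf T}$. We denote by $F_N(t,h,\kappa)$ the value of $N^{-1}\mathbb E\log Z$ for the exponent

$$\sum_{\nu\le M_t}U(y_\nu(x))+\sqrt t\,H(x)+\sum_i\eta_i(\gamma)\cdot x_i-\frac N2\operatorname{tr}h_{n-1}Q_N+N^{-1/16}\sum_{j\ge1}2^{-j}\kappa_jg_j(x,\gamma).\tag{6}$$

Here $M_t$ is Poisson with mean $t\alpha cN$. The centred Gaussian fields $H$ and $\eta_i$ have covariances $N\Xi(R_{12})$ and $h(\ell_{12})$. All the disorder is independent.

The last term is Panchenko's perturbation [14], with $\kappa_j\in[0,2]$. The covariances of the Gaussian fields $g_j$ are $N$ times the products $\prod_l(e_l\cdot\tilde R^{\circ k}e_l)$, normalized to be at most one. In these products $\tilde R=\operatorname{diag}(R_{12},\ell_{12})$, powers are entrywise, and the vectors $e_l$ are rational. The perturbation changes $F_N$ by $O(N^{-1/8})$.

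For fixed $n$ and bounded $h$, the Efron–Stein inequality and Gaussian concentration give $\operatorname{Var}\log Z=O(N)$. Moreover, $F_N$ is asymptotically equicontinuous in $\mu_N$. Indeed, changing $\delta N$ spins changes the first two terms of (6) by $O(\sqrt\delta N)$, by operator norm bounds, and the covariance of the third by $O(\delta N)$.

We use the following facts.

**(F1) Synchronization** [14, Sec. 5], [15, Ch. 2]. Suppose that each $\kappa_j$ stays away from zero and

$$\mathbb E\langle|g_j-\mathbb E\langle g_j\rangle|\rangle=o(N^{15/16})\quad\text{for every }j.\tag{7}$$

Then the matrix Ghirlanda–Guerra identities hold in the limit. Along a subsequence the off-diagonal overlaps converge in law to $R_{ab}=p(s_{ab})$ and $\ell_{ab}=\lfloor ns_{ab}\rfloor/n$. Here $p\le Q$ is a path and $(s_{ab})$ is the array of a cascade with uniform overlap law. Both $R_{12}$ and $\ell_{12}$ are functions of $\varrho_{12}=\operatorname{tr}R_{12}+\ell_{12}$.

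**(F2) Continuity** [15, Thms. 1.3–1.4]. Free energy increments and Gibbs averages produced by new Gaussian fields depend continuously on the law of their covariance array. They can therefore be computed by step approximation on finite cascades, where (2) applies. One new pattern contributes

$$G_U(p)=\mathcal R_p\big[\log\mathbb E_{z'}e^{U(z+z')}\big],\qquad z'\sim\mathcal N(0,Q-p_{n-1}).$$

**(F3) Marked cascades** [16]. Tilt a finite cascade by a product of functions of independent tree-indexed fields. Their free energy increments add, and the law of the branching level is unchanged. Given this level, different fields remain independent. For a bounded vector observable $\varphi$, the conditional average of $\varphi^1\varphi^{2\mathsf T}$ is the second moment of a martingale, and hence is a path.

**(F4) The one-body term.** The function $\phi_N(h)=F_N(0,h,0)$ converges to $\phi_\mu(h)$ [6]. By integration by parts, its gradient is $-\frac12$ times the conditional overlap path, so it is uniformly Lipschitz in $L^1$. It is also concave. We need this at finite size and give a proof in Appendix B.

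Put $\Lambda(p)=\alpha c\,G_U(p)+\frac12\int[\Xi(Q)-\Xi(p)]$. Gaussian interpolation and (F3) give

$$\Lambda(p)-\Lambda(p^*)=\tfrac12(Y,p^*-p)\tag{8}$$

for some path $Y$, bounded uniformly in $p$ and $p^*$.

**Proposition.** *For every step path $h^0$ on a uniform grid,*

$$\lim_{N\to\infty}F_N(1,h^0,0)=\min_{p\le Q}\Big\{S_\mu(p)-\frac12(h^0,p)+\Lambda(p)\Big\}.\tag{9}$$

The minimum is attained because $S_\mu$ is lower semicontinuous and $\Lambda$ is continuous.

### 3.3. The upper bound

Fix $p^*\le Q$ with $S_\mu(p^*)<\infty$, numbers $\varepsilon,\varepsilon'\in(0,1)$, and a grid of mesh $1/n$ refining that of $h^0$. Maximize

$$D_N=F_N(t,h,\kappa)+\tfrac12(h,p^*)-t[\Lambda(p^*)+\varepsilon']-\varepsilon(h,h)-\sum_j2^{-j}(\kappa_j-1)^2$$

over $t\in[0,1]$, paths $h$ on the grid, and $\kappa$. Since $F_N\le\phi_N+C\le C$, maximizers exist and $h$ is bounded uniformly in $N$. Comparison with $t=0$, $h=0$ and the definition of $S_\mu$ give $\limsup\varepsilon(h,h)\le C$, with $C$ independent of $n$ and $\varepsilon$. Each $\kappa_j$ tends to $1$, because the perturbation is negligible.

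We check (7) at the maximizer. Regard $\Psi=NF_N$ as a function of $\kappa_j$. Convexity and maximality give

$$0\le\Psi(\kappa_j+\theta)-\Psi(\kappa_j)-\theta\Psi'(\kappa_j)\le N\theta^2\qquad(|\theta|\le\tfrac12).$$

Thus $\Psi''\le2N$, and the mean thermal variance of $g_j$ is $O(N^{9/8})$. Convexity of $\log Z$ and its variance bound also give

$$\mathbb E|\partial_{\kappa_j}\log Z-\Psi'|\le C(N\theta+\sqrt N/\theta).$$

With $\theta=N^{-1/4}$, the left side of (7) is $O(N^{13/16})$. Hence (F1) provides a limiting path $p$.

Adding $B\mathbf 1_{[s,1)}$ to $h$ is admissible for $B\ge0$ and $s$ on the grid. The first-order condition in this direction is

$$\int_s^1\operatorname{tr}Bp^*-\mathbb E\langle\mathbf 1\{\ell_{12}\ge s\}\operatorname{tr}BR_{12}\rangle\le4\varepsilon\int_s^1\operatorname{tr}Bh .$$

In the limit, $\int_s^1(p^*-p)\le C(\sqrt\varepsilon+1/n)I$ for all $s$. Integrating by parts in (8), we obtain

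$$\Lambda(p)\le\Lambda(p^*)+C(\sqrt\varepsilon+1/n).$$

On the other hand,

$$\partial_tF_N=\alpha c\,\mathbb E\log\langle e^{U(y)}\rangle+\tfrac12\mathbb E\langle\Xi(Q_N)-\Xi(R_{12})\rangle\to\Lambda(p),$$

where $y$ is a new pattern field. A maximizer with $t>0$ must have $\partial_tF_N\ge\Lambda(p^*)+\varepsilon'$. For small $\varepsilon$ and large $n$ this is impossible along any subsequence.

Therefore $t=0$ for large $N$, and $\limsup\max D_N\le S_\mu(p^*)$. Evaluating $D_N$ at $t=1$, $h=h^0$, $\kappa=1$ and letting $\varepsilon,\varepsilon'\to0$ proves the upper bound in (9).

### 3.4. The lower bound

Fix $L$, take $N$ a multiple of $L$, and restrict the configurations to $\Omega_L^{N/L}$. Every block of $L$ sites then has empirical law $\mu_L$. By equicontinuity this gives a lower bound, up to an error that vanishes as $L\to\infty$. Until the last step we write $Q$ for $Q_L$.

Let $Z_N$ be the restricted partition function at $t=1$, $h=h^0$. Let $\tilde Z_N$ be the same, with the normalization $(N+L)^{-1/2}$ in $y_\nu$ and in the couplings of $H$.

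Telescope in $N$ and average over $\kappa_j\in[1,2]$, as in [15, Secs. 3.2 and 3.5]. This gives a subsequence and parameters along which (7) holds for $\tilde Z_N$, and along which $L^{-1}\mathbb E\log(Z_{N+L}/Z_N)$ converges to a lower bound for the free energy. Let $p$ be the path given by (F1).

*The covariance of the cavity field.* Under the Gibbs measure of $\tilde Z_N$, set

$$Y_{ab}=\frac1N\sum_\nu\nabla U(y_\nu(x^a))\nabla U(y_\nu(x^b))^{\mathsf T},\qquad V=\frac1N\sum_\nu\nabla^2U(y_\nu(x^1)).$$

The number of patterns is Poisson. First and second moments of these sums are therefore obtained by adding one or two independent patterns, up to $O(1/N)$.

Apply (F2) and (F3), using step approximations of $p$ that are functions of $\varrho$. The resulting one-pattern averages are bounded paths and have a convergent subsequence. We get a path $Y$, itself a function of $\varrho$, such that for continuous $f$

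$$\mathbb E\langle Y_{12}f(\varrho_{12})\rangle\to\int Yf(\varrho),\qquad \mathbb E\langle|Y_{12}|^2\rangle\to\int|Y|^2 .$$

The second limit uses the conditional independence of the two added patterns. So $Y_{12}$ has zero conditional variance and equals $Y(s_{12})$ in the limit. The same argument with one replica shows that $Y_{11}$ and $V$ become constant. Put $k_0=\frac12\operatorname{tr}(Y_{11}+V)Q$.

*The increment.* A new block $\epsilon\in\Omega_L$ shifts $y_\nu$ by $(N+L)^{-1/2}\sum_{j\le L}\zeta_{N+j}^\nu\epsilon_j$. Expand $U$ to second order. The total remainder and the fluctuation of the second-order term are $O(N^{-1/2})$ in $L^2$, with bounded exponential moments, so both can be dropped. The covariances of the perturbations at sizes $N$ and $N+L$ differ by $O(N^{-1/8})$, which is also negligible.

What remains is the term $\frac L2\operatorname{tr}VQ$ and independent Gaussian fields on the new spins, with covariance $Y_{12}+\Delta A'R_{12}A'+h^0(\ell_{12})$. There is also a Poisson number of new patterns, with mean $\alpha cL$. Setting $h=Y+\Delta A'pA'+h^0$, we find

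$$L^{-1}\mathbb E\log(Z_{N+L}/\tilde Z_N)\to\phi_L(h)+\alpha c\,G_U(p)+k_0+\Xi(Q).$$

In law, $Z_N$ is obtained from $\tilde Z_N$ by adding to each $y_\nu$ an independent copy multiplied by $\sqrt{L/N}$, and likewise for $H$. The same expansion gives $\frac L2\operatorname{tr}VQ$ and a scalar field with covariance $L[\operatorname{tr}Y_{12}R_{12}^{\mathsf T}+\Xi(R_{12})]$. Hence

$$L^{-1}\mathbb E\log(Z_N/\tilde Z_N)\to k_0+\frac12\Big[\Xi(Q)-(Y,p)-\int\Xi(p)\Big].$$

The difference of these two limits is

$$\phi_L(h)+\tfrac12(h-h^0,p)+\Lambda(p).\tag{10}$$

*Self-consistency.* The blocks are exchangeable. In the system of size $N+L$, the average $\mathbb E\langle R_{12}f(\varrho_{12})\rangle$ is therefore unchanged if $R_{12}$ is replaced by the overlap of the last block.

By (F3) the first average tends to $\int pf(\varrho)$. The second tends to $\int p'f(\varrho)$, where $p'$ is a limit of the gradients $-2\nabla\phi_L$ along step approximations of $h$. Both paths are functions of $\varrho$, so $p=p'$. Concavity of $\phi_L$ now gives, for every step path $h'$,

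$$\phi_L(h)+\tfrac12(h,p)\ge\phi_L(h')+\tfrac12(h',p).$$

Insert this in (10), let $L\to\infty$ along a subsequence on which $p$ converges, and take the supremum over $h'$. This proves (9). Together with Appendix A, it proves Theorem 1. ∎

## 4. Retrieval properties and comparison with sequential updating

Introduce

$$u=(\sigma+\tau)/\sqrt2,\qquad v=(\sigma-\tau)/\sqrt2 .$$

In these coordinates the synchronous matrix is $A=\operatorname{diag}(\beta,-\beta)$. A frozen cycle corresponds to a non-zero overlap $p_{vv}$.

We call $\mu$ *reversible* if it is invariant under $\sigma\leftrightarrow\tau$, and we write $\pi$ for its one-time law, that of $(\xi,\sigma)$. Reversibility is the single-site part of the symmetry assumed in [1]. It places no condition on the replica overlaps and still allows cycles. For binary neurons it says only that the one-time law is stationary. For three states it also excludes a net circulation $1\to0\to-1\to1$.

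**Lemma 1.** *Let $\mu$ be reversible and let $A,A'$ be diagonal in $(u,v)$. Then the minimum in (5) is attained at a diagonal path $\operatorname{diag}(p_u,p_v)$.*

*Proof.* Let $P(h^0)=\min_p\{S_\mu(p)-\frac12(h^0,p)+\Gamma(p)\}$. By Appendix A this is, up to a constant, the limit of the model (6) with quadratic potential.

Work in the coordinates $(u,v)$. Give $h^0$ the increments $B_k^2$ at the points $k/n$, where $B_k=I/n$ except that $B_j=I/n+\theta\mathsf E$. The function

$$\psi(\theta)=P(h^0)+\tfrac12\operatorname{tr}h^0_{n-1}Q$$

is convex, since the cascade field is affine in $\theta$. It is even by the symmetry $v\to-v$. So $\psi(\theta)\ge\psi(0)$.

Using a minimizer $p$ for $\theta=0$ as a trial path gives

$$\psi(\theta)\le\psi(0)-\frac{2\theta}n\int_{j/n}^1p_{uv}\,ds+O(\theta^2).$$

The integral must therefore vanish for every $j$. As $n\to\infty$, the path $h^0$ at $\theta=0$ tends to zero. By lower semicontinuity, any limit of these minimizers minimizes (5), and it has $p_{uv}=0$. ∎

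Related symmetry reductions for Gaussian models appear in [17].

Define the synchronous free energy per time step by

$$f_{\rm syn}(\pi,T)=-\frac T2\max\{F_{\rm syn}(\mu):\ \mu\text{ reversible with one-time law }\pi\}.\tag{11}$$

Let $f_{\rm seq}(\pi,T)=-TF_{\rm seq}(\pi)$ refer to the sequential network with gain $b'=b-\alpha J_0/2$.

**Theorem 2.** *For $J_0\ge0$, every $\pi$, and all $\alpha,c,b,T$,*

$$f_{\rm seq}(\pi,T)\le f_{\rm syn}(\pi,T)\le f_{\rm seq}(\pi,T/2)\le f_{\rm seq}(\pi,T)+\frac T2\log3.$$

*In particular, the two landscapes have the same limit as $T\to0$, uniformly in $\pi$.*

*Proof.* Compare the synchronous network with two sequential networks that share their couplings. This pair is the case $A=\beta I$, $w=-\beta b'(\sigma^2+\tau^2)$ of (1), and it satisfies $F_{\rm pair}(\mu)\le2F_{\rm seq}(\pi)$.

Take a diagonal minimizer for the pair. On diagonal paths, (4) splits into a $u$-part and a $v$-part. The $u$-parts and the dilution terms are the same in both models. So are the condensed terms, because $m_v=0$.

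By (3), the remaining scalar term $G_A(p_v)-\frac12AQ_{vv}$ is an integral of

$$\frac A{1-A\chi}-A=\frac{A^2\chi}{1-A\chi}$$

against a positive measure on $\chi\ge0$ that depends only on $p_v$ and $Q_{vv}$. It is therefore no larger for $A=-\beta$ than for $A=\beta$. This inequality passes from step paths to general ones. Including the difference between the two functions $w$, we get

$$F_{\rm syn}(\mu)\le2F_{\rm seq}(\pi)-\tfrac12\beta\alpha J_0\,\mu\big((\sigma-\tau)^2\big).$$

This proves the first inequality.

On $\sigma=\tau$ the synchronous weight equals the sequential weight at inverse temperature $2\beta$ and gain $b'$, which gives the second. The third is the Cauchy–Schwarz bound $Z_{\rm seq}(\beta)^2\le3^NZ_{\rm seq}(2\beta)$. ∎

Any storage capacity read from the zero-temperature limit of (11) is thus exactly the sequential one at gain $b'$. At that temperature, non-negative self-coupling acts on this landscape only by shifting the gain, however replica symmetry is broken.

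## 5. Cycles

Let $F_5(\mu)$ be the expression (5) for the sequential network with $A=\beta$, $w=0$ and five-state neurons $u\in\{0,\pm1/\sqrt2,\pm\sqrt2\}$, evaluated at the law of $(\xi,u)$. Let $\rho=\mu(v^2)$, and let $\mathcal H(\mu)$ be the conditional entropy of $v$ given $(\xi,u)$.

**Theorem 3.** *(i) Let $J_0>c$. At every maximizer $\mu$ in (11), every diagonal minimizer in (5) has $p_v=0$, and*

$$F_{\rm syn}(\mu)=F_5(\mu)+\mathcal H(\mu)+\mu(w)+\frac{\alpha c}2\big[\beta\rho-\log(1+\beta\rho)\big]+\frac{\alpha(1-c)}4\beta^2\rho^2.\tag{12}$$

*For $J_0=c$, equation (12) holds for at least one maximizer.*

*(ii) If $J_0\ge c+2\sqrt{(1-c)/\alpha}$, reversibility is no restriction. For every macrostate $\mu$ there is a reversible $\mu'$ with $F_{\rm syn}(\mu')\ge F_{\rm syn}(\mu)$ whose one-time law is one of the two one-time laws of $\mu$.*

Part (i) covers the value $J_0=1$ studied in [1] at every $c>0$. Part (ii) covers it for the fully connected network. Both hold at all temperatures and loadings. The proof rests on a finite-size estimate.

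**Lemma 2.** *Give $(\sigma,\tau)$ a weight $\mathcal K(\sigma,\tau)e^{\lambda\sigma\cdot\tau}$, where $\lambda>0$ and $\mathcal K$ is a positive semidefinite kernel with non-negative entries. If the functions $d_i$ are antisymmetric and $|d_i|\le\theta\le1$, then*

$$\Big\langle\exp\sum_id_i(\sigma_i,\tau_i)\Big\rangle\le e^{C\theta^2N},$$

*where $C$ depends only on $\lambda$.*

*Proof.* The $3\times3$ matrix $k(s,s')=e^{\lambda ss'}$ is positive definite. Write the entrywise product $k\,e^{d_i}$ as $k^{1/2}B_ik^{1/2}$. Then $B_i$ is the identity plus an antisymmetric matrix of size $O(\theta)$ plus $O(\theta^2)$. Hence $\|B_i\|\le1+C\theta^2$.

Put $\hat{\mathcal K}=(k^{1/2})^{\otimes N}\mathcal K(k^{1/2})^{\otimes N}\ge0$. The average equals $\operatorname{tr}(\hat{\mathcal K}\bigotimes_iB_i)/\operatorname{tr}\hat{\mathcal K}$, which is at most $\prod_i\|B_i\|$. ∎

By the exponential Markov inequality, the empirical law under such a weight is asymptotically reversible.

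*Proof of Theorem 3.* Let $J_0>c$. Consider the Gaussian-pattern model with $A=\beta\mathsf E$ but $A'=\beta I$. On diagonal paths its functional is the synchronous one. By Lemma 1, the two models have the same free energy and the same diagonal minimizers at every reversible $\mu$.

The weight of the modified model has the form

$$f(\sigma)f(\tau)\exp\big[\beta\sigma\cdot W\tau+\beta\alpha(J_0-c)\,\sigma\cdot\tau\big],$$

where $W\ge0$ is the full Hebb matrix. Entrywise exponentials preserve positive semidefiniteness, so Lemma 2 applies.

Let $\mu$ be a maximizer in (11) and take reversible $\mu_N\to\mu$. Include in $f$ the indicator of the one-time law of $\mu_N$. The Gibbs measure concentrates on nearly reversible laws, so $\Omega_N$ has Gibbs weight $e^{-o(N)}$ with probability tending to one.

Apply Lemma 2 with $d_i=\theta v_i^1v_i^2$ for a fixed second replica, and then condition both replicas on $\Omega_N$. For small $\theta>0$ this gives

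$$\langle e^{\theta v^1\cdot v^2}\rangle_{\Omega_N}\le e^{C\theta^2N+o(N)}.$$

For a standard Gaussian vector $g$, put $X=\langle e^{\sqrt\theta\,g\cdot v-\theta|v|^2/2}\rangle_{\Omega_N}$. Then $\mathbb E_gX=1$, and the last display bounds $\mathbb E_gX^2$. By the Paley–Zygmund inequality, $X\ge\frac12$ with probability at least $e^{-C\theta^2N-o(N)}$. Since $\log X$ is $C\sqrt{\theta N}$-Lipschitz in $g$, concentration yields

$$\mathbb E_g\log X\ge-C\theta^{3/2}N-o(N).$$

The exceptional disorder contributes $o(N)$, because $\mathbb E_g\log X\ge-C\theta N$ always holds by Jensen's inequality.

The added field is the constant path $h^0=\operatorname{diag}(0,\theta)$. For every diagonal minimizer, therefore,

$$-C\theta^{3/2}\le P(h^0)-P(0)\le-\frac\theta2\int p_v\,ds.$$

Letting $\theta\to0$ gives $p_v=0$.

It remains to evaluate (5) at $p_v=0$. By concavity and the symmetry $v\to-v$, deleting the off-diagonal part of $h$ does not decrease $\phi_\mu$. By (F4), deleting $h_{vv}$ afterwards does not decrease it either. Neither operation changes $(h,p)$.

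When the field acts only on $u$, the sum over $v$ gives a factor $e^{N\mathcal H+o(N)}$. Thus $S_\mu(p)$ is the five-state entropy functional plus $\mathcal H$. Finally, (3) gives $G_{-\beta}(0)=-\frac12\log(1+\beta\rho)$, and (12) follows. Both sides of (12) are continuous, so the case $J_0=c$ follows by taking a limit of maximizers.

For (ii), keep $A'=A$. The Gaussian dilution matrix has least eigenvalue $-2\sqrt\Delta+o(1)$. If $\alpha(J_0-c)>2\sqrt\Delta$, Lemma 2 therefore applies directly. Restrict both $\sigma$ and $\tau$ to the union of the two one-time laws of $\mu$. Reversible laws dominate this partition function, which proves the claim. The boundary case follows by continuity. ∎

## 6. Concluding remarks

The replica-symmetric, cycle-free free energy of [1] has been replaced by the exact formula (5). On reversible macrostates with $J_0\ge0$, synchronous and sequential updating differ only by a shift of the gain and a term of order $T$. For $J_0\ge c$, a single scalar overlap function describes the optimal reversible state. The proofs hold for any finite set of neuron states, with the obvious changes in the numbers $3$ and $5$, and so include the Little–Hopfield model.

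Theorem 1 holds for all macrostates and self-couplings, but its optimizers have not been characterized everywhere. We have not decided whether $p_v$ vanishes for $0\le J_0<c$ at positive temperature. Nor have we decided whether irreversible macrostates can dominate below the threshold of Theorem 3(ii). The results concern equilibrium at fixed $c>0$, and no phase boundaries have been evaluated numerically.

## Appendix A. Reduction to the auxiliary model

*Dilution.* That dilution acts as Gaussian noise goes back to Sompolinsky [18]. Let $W$ be the undiluted Hebb matrix, so that $J_{ij}=W_{ij}+(c_{ij}/c-1)W_{ij}$.

Condition on the patterns. Lindeberg's method replaces the second term by a Gaussian variable with the same variance. The error in the mean of $\log Z$ is $O(\sum_{i<j}|W_{ij}|^3)=O(\sqrt N)$. Gaussian interpolation then replaces all variances by $\Delta/N$. This costs at most $CN\|B\|+o(N)$, where $B_{ij}=W_{ij}^2-M/N^2$ and $B_{ii}=0$.

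For distinct $i,j,k,l$, the vector $\sqrt N(W_{ij},W_{jk},W_{kl},W_{li})$ converges, with all moments, to independent Gaussians. Terms with repeated indices contribute $O(1/N)$ to $\mathbb E\operatorname{tr}B^4$. Hence $\mathbb E\operatorname{tr}B^4\to0$, and $\|B\|\to0$ in probability.

These estimates hold for any non-empty set of configurations determined by the patterns, and the conditional variance of $\log Z$ is $O(N)$. The noise thus becomes the field $H$ in (6).

The first pattern gives $\frac a2m\cdot Am$. Since $W_{ii}\to\alpha c$ uniformly, removing the diagonal gives $-\frac{\alpha c}2\operatorname{tr}AQ$. The other patterns give $\sum_\nu U(y_\nu)$, with $U(y)=\frac12y\cdot Ay$ and entries $\zeta_i^\nu=\xi_i^\nu/\sqrt a$.

*Truncation.* Write $U=U^+-U^-$ with non-negative quadratic forms, and set

$$U_{K,K'}=K\tanh(U^+/K)-K'\tanh(U^-/K').$$

Let $F^\xi$ and $F^g$ be the mean free energies on $\Omega_N$ for three-state and Gaussian patterns. (A comparison under cutoffs is also used in [7].) Exchangeability and the operator norm bound give $\mathbb E\langle|y_\nu|^2\rangle\le C$ in all the models below. We claim that, for $1\le K\le K'\le N$,

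$$0\le F(U_{K,K'})-F(U_{K,\infty})\le CK/K'\quad\text{for both pattern laws},\tag{13}$$

$$|F^\xi(U_{K,K'})-F^g(U_{K,K'})|\le C\sqrt{K'/N},\tag{14}$$

$$0\le F^g(U)-F^g(U_{K,\infty})\le C/K.\tag{15}$$

For (13), Jensen's inequality bounds the difference by $C\,\mathbb E\langle(U^-)^2\rangle/K'$. Remove the pattern concerned. Its positive part changes probabilities by at most $e^K$. Its negative part is a decreasing function of $U^-$, and so can only lower the probability of $\{U^->t\}$. Therefore

$$\mathbb E\langle\mathbf 1\{U^->t\}\rangle\le Ce^{K-t/C}.$$

Splitting at a large multiple of $K$ and using $\mathbb E\langle U^-\rangle\le C$ gives $\mathbb E\langle(U^-)^2\rangle\le CK$.

For (14), interpolate between the two pattern laws. We have $|\nabla U_{K,K'}|\le C\min(|y|,\sqrt{K'})$. A bounded change of one entry therefore changes the Gibbs weights by a bounded factor. The third derivative of $\log Z$ in that entry is at most $CN^{-3/2}\sqrt{K'}\langle1+|y_\nu|^2\rangle$. Summing over the $O(N^2)$ entries gives (14). The first-derivative bound and the Efron–Stein inequality also give $\operatorname{Var}\log Z=O(N)$.

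For (15), Jensen's inequality gives the bound $C\,\mathbb E\langle|y_\nu|^4\rangle/K$ in the quadratic Gaussian model. That model is invariant under rotations of the pattern index. Hence

$$\mathbb E\langle|y_\nu|^4\rangle\le CM^{-2}\,\mathbb E\Big\langle\Big(\sum_\nu|y_\nu|^2\Big)^2\Big\rangle\le C.$$

*The quadratic Gaussian model.* The tail estimate above also shows that $G_{U_{K,K'}}\to G_{U_{K,\infty}}$ uniformly in $p$ as $K'\to\infty$. These limits are continuous and decreasing in $p$, and they increase with $K$.

Their supremum is lower semicontinuous and decreasing in $p$. On step paths it equals (3), by monotone convergence and Gaussian integration in (2). It is therefore the limit of (3) along step approximations from above.

By compactness, the increasing limit in $K$ commutes with the minimum over $p$. Equations (13) and (15) hold also with a cascade field, so they extend (9) to the quadratic potential. Equicontinuity in $\mu_N$ gives the continuity of $F$.

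*The original patterns.* Take $K=\varepsilon^2N$ and $K'=\varepsilon N$. On the configurations counted in $Z_N(\mu,\delta)$,

$$\sum_\nu(U-U_{K,K'})(y_\nu)\le\sum_\nu\frac{(U^+(y_\nu))^2}{K}\le\frac{C\delta^2N}{\varepsilon^2}$$

with probability tending to one. Also, (13) and (14) give $F^\xi(U_{K,K'})\le F^g(U)+C\sqrt\varepsilon$. Use equicontinuity in the macrostate, and let $\delta\to0$ and then $\varepsilon\to0$. This is the upper bound in Theorem 1.

For the lower bound, fix $K$ and use $U\ge U_{K,\infty}$. Let $\langle\cdot\rangle_0$ be the Gibbs average of this truncated model without pattern $\nu$. Jensen's inequality in the denominator gives

$$\mathbb E\langle\mathbf 1\{|y_\nu|^2>a\delta^2N\}\rangle\le\mathbb P(\langle U^-\rangle_0>\sqrt N)+Ce^{K+\sqrt N-\delta^2N/C}=o(1/N),$$

since $\langle U^-\rangle_0$ has bounded moments. The constraint on the non-condensed overlaps therefore has Gibbs probability tending to one.

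The difference in (13) is non-negative for each realization, so it is also small in probability. Letting $K'\to\infty$ and then $K\to\infty$ in (13)–(15) completes the proof.

## Appendix B. Concavity of the one-body term

Replace each level of (2) by a maximum over finitely many branches, each carrying an independent Gumbel variable divided by $s_k$. Do the same for the sum over $\Omega_N$, with scale one. By max-stability and the law of large numbers, $N\phi_N(h)$ is a limit of expected maxima, up to terms affine in $h$.

Each of these has the form $\mathbb E\max_e(X_e+\eta_e)$. Here $X$ is Gaussian with covariance $\Sigma$ linear in $h$, and $\eta$ is independent and strictly log-concave. Both laws are invariant under a transitive group, generated by tree automorphisms and by site permutations that preserve the labels.

It suffices to prove concavity along invariant lines $\Sigma+\theta B$ with $\Sigma$ positive definite. The density $e^{-V}$ of $X+\eta$ is then smooth, and $V''$ is positive definite and bounded. Put $f=\max$ and $w_0=B\nabla V$. The heat equation gives

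$$\partial_\theta^2\,\mathbb Ef=\frac14\int\big[w_0\cdot f''w_0-\operatorname{tr}(f''BV''B)\big]e^{-V}.\tag{16}$$

The matrix measure $f''$ is carried by the interfaces between the cells on which a given coordinate is largest, and it sees only normal components. By transitivity, the probability of each cell is independent of $\theta$. So $e^{-V}w_0$ has zero total flux through the boundary of each cell.

We use the Hörmander–Demailly estimate [19] in the following form. Let $f$ and $V$ be smooth on $\mathbb R^r$ with positive definite Hessians. At each point choose a basis in which $f''=I$ and $V''=\operatorname{diag}(\lambda_i)$. For a smooth one-form $\omega$ there is a function $\psi$ with

$$\int|\omega-d\psi|^2e^{-V}\le\int\sum_{i<l}\frac{(d\omega)_{il}^2}{\lambda_i+\lambda_l}\,e^{-V},$$

provided the right side is finite. This is the estimate for $(r,2)$-forms on $\mathbb R^r\times\mathbb T^r$, with Kähler potential $f$ and weight $V$, averaged over the torus.

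Take $\omega=f''w_0$. The third derivatives of $f$ cancel in $d\omega$, leaving $(d\omega)_{il}=B_{il}(\lambda_i-\lambda_l)$. The sum on the right is therefore at most $\operatorname{tr}(f''BV''B)$. For smooth compactly supported $w$ with $\operatorname{div}(e^{-V}w)=0$, the Cauchy–Schwarz inequality gives

$$\Big(\int w\cdot f''w_0\,e^{-V}\Big)^2\le\int w\cdot f''w\,e^{-V}\int\operatorname{tr}(f''BV''B)\,e^{-V}.\tag{17}$$

Mollifying and adding a vanishing quadratic term extends (17) to $f=\max$.

Approximate the normal components of $w_0$, in the weighted $L^2$ norm on the interfaces, by smooth functions compactly supported inside each interface and with the same flux. Extend $e^{-V}w$ constantly along the normals near the interfaces, and cut it off.

The resulting divergence has compact support and zero integral in each open cell. Since the cells are connected, it can be removed by a correction supported inside them. With these fields $w$, inequality (17) shows that (16) is non-positive. ∎
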